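\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,xspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{result}{Result}
\newtheorem{algorithm}[result]{Algorithm}
\newtheorem{definition}[result]{Definition}
\newtheorem{theorem}[result]{Theorem}
\newtheorem{lemma}[result]{Lemma}

\newcommand{\CFTP}{\emph{CFTP}\xspace}
\newcommand{\domCFTP}{\emph{domCFTP}\xspace}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Ind}[1]{\mathbb{I}\left[#1\right]}
\newcommand{\dTV}{\operatorname{dist}_{\mathrm{TV}}}

\title{Signed Quantiles and Perfect Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of \citet{Kendall2004} that a
geometrically ergodic Markov chain, suitably sub-sampled, has a dominated
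Coupling from the Past algorithm based on any given geometric
Foster-Lyapunov function. The state space is coded by positive numbers, and
the regenerating part of the transition law is moved to the negative
half-line. A single quantile function then provides both domination and
coalescence.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let \(X\) be an aperiodic Harris-recurrent Markov chain with transition
kernel \(P\) on a Polish space \(\cX\). It is \emph{geometrically ergodic},
with equilibrium distribution \(\pi\), if there are \(\gamma\in(0,1)\) and
\(V:\cX\to[1,\infty)\) such that
\begin{equation}\label{eq:ergodic}
\dTV(P^n(x,\cdot),\pi)\quad\le\quad V(x)\gamma^n
\qquad\text{for all \(x\) and \(n\),}
\end{equation}
and \emph{uniformly ergodic} if a constant \(V\) will do.

\begin{definition}\label{def:small}
A measurable set \(C\subseteq\cX\) is \emph{small, of order \(m\)}, if there
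are \(\beta\in(0,1)\) and a probability measure \(\nu\) such that
\begin{equation}\label{eq:small}
P^m(x,\cdot)\quad\ge\quad\beta\nu\qquad\text{for all }x\in C.
\end{equation}
\end{definition}

\citet{FossTweedie1998} identified uniform ergodicity as the condition under
which the Coupling from the Past (\CFTP) algorithm of
\citet{ProppWilson1996} exists. Their algorithm uses \eqref{eq:small} with
\(C=\cX\) to send all states to one point with probability \(\beta\), as in
the multigamma coupler of \citet{MurdochGreen1998}. \emph{Dominated} \CFTP,
or \domCFTP \citep{Kendall1998,KendallMoller2000}, asks for less: only
those trajectories lying below an auxiliary stationary process have to meet.
\citet{Kendall2004} showed that this is enough to cover the geometrically
ergodic case.

His theorem is stated in terms of a \emph{geometric Foster-Lyapunov
condition}, the standard criterion for geometric ergodicity
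\citep[Chapters 15 and 16]{MeynTweedie1993}:
\begin{equation}\label{eq:drift}
P\Lambda(x)\quad\le\quad\alpha\Lambda(x)+b\,\Ind{x\in C_0}
\qquad\text{for all }x\in\cX.
\end{equation}
Here \(\alpha\in(0,1)\), \(b>0\), the set \(C_0\) is small, and
\(\Lambda:\cX\to[1,\infty)\) is measurable and bounded on \(C_0\).

\begin{definition}\label{def:scale}
A measurable \(\Lambda:\cX\to[1,\infty)\) is a \emph{scale function} if each
of its sub-level sets \(\{\Lambda\le\lambda\}\) is small.
\end{definition}

The theorem assumes that \(\Lambda\) is a scale function. It is well known
that this follows from \eqref{eq:ergodic} and \eqref{eq:drift}, and for
completeness here is a direct argument. It suffices to treat
\(D=\{\Lambda\le\lambda\}\) with \(\lambda\) so large that \(\pi(D)>0\).
Choose \(n\) with \(\alpha^n\lambda\le\frac12\). Iterating \eqref{eq:drift}
gives
\[
1\quad\le\quad P^n\Lambda(x)\quad\le\quad
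\tfrac12+b\sum_{j=0}^{n-1}P^j(x,C_0)\qquad\text{for }x\in D.
\]
So each \(x\in D\) has \(P^j(x,C_0)\ge1/(2bn)\) for some \(j<n\), and
integration against \(\pi\) shows that \(\pi(C_0)>0\). Let \(m,\beta,\nu\)
be as in \eqref{eq:small} for \(C_0\). By \eqref{eq:ergodic} there is \(L\)
such that \(\nu P^\ell(C_0)\ge\pi(C_0)/2\) for all \(\ell\ge L\). Hence
\(P^{n+m+L}(x,C_0)\ge\beta\pi(C_0)/(4bn)\) throughout \(D\), and \(m\) more
steps give a minorization on \(D\).

The next definition and algorithm are those of \citet{Kendall2004}. Write
\(X^{x,s}\) for a copy of the chain started from \(x\) at time \(s\).

\begin{definition}\label{def:dominating}
A \emph{dominating process for \(X\) based on the scale \(\Lambda\)}, with
threshold \(h\) and coalescence probability \(\varepsilon>0\), is a
stationary ergodic process \(Y\) on \([1,\infty)\), coupled co-adaptively to
all the \(X^{x,s}\), with the following properties.
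\begin{itemize}
\item[(a)] For all \(x\) and \(s\le n\), almost surely
\(\Lambda(X^{x,s}_n)\le Y_n\) implies \(\Lambda(X^{x,s}_{n+1})\le Y_{n+1}\).
\item[(b)] When \(Y_n\le h\), there is conditional probability at least
\(\varepsilon\) of \emph{coalescence at time \(n\)}, meaning that
\[
\{X^{x,s}_{n+1}\;:\;x\in\cX,\ s\le n,\ \Lambda(X^{x,s}_n)\le Y_n\}
\]
has exactly one element.
\item[(c)] \(\Prob{Y_n\le h}>0\).
\end{itemize}
\end{definition}

\begin{algorithm}\label{alg:domcftp}
Generate \(Y\) in equilibrium, backwards from time \(0\), until reaching a
time \(T<0\) at which \(Y_T\le h\) and coalescence occurs. Run the coupled
chain from the coalesced state at time \(T+1\) up to time \(0\), and output
its final state.
\end{algorithm}

\begin{theorem}[\citealp{Kendall2004}, Theorem 5]\label{thm:main}
Let \(X\) be geometrically ergodic, and let \(\Lambda\) be a scale function
satisfying \eqref{eq:drift}. For every sufficiently large \(k\), the
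sub-sampled chain \((X_{kn})\) has a dominating process based on the scale
\(\Lambda\), for which Algorithm~\ref{alg:domcftp} stops almost surely and
outputs an exact draw from \(\pi\).
\end{theorem}

Kendall first fixes the transition law of \(Y\), using Markov's inequality;
\(\log Y\) turns out to be the workload of a \(D/M/1\) queue. Coalescence
must then be fitted in. This means extracting from the transition law of
\(Y\) a component which dominates the regeneration measure, while what is
left dominates the residual transition law from every point of the small
set. The extraction is his Lemma~7, the main technical step. The
stochastic dominations are then turned into couplings, which are lifted to
\(\cX\) by regular conditional distributions. We know of no other published
proof. \citet{ConnorKendall2007} outline this one, and use the same lemma
(their Lemma~17) in their work on tame chains.

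In Section~\ref{sec:proof} we begin instead with the coupling. One quantile
function yields independent random maps \(F_n\) which may be constant on
\(\{\Lambda\le h\}\) and which always satisfy
\(\Lambda(F_n(x))\le A_n\max\{\Lambda(x),h\}\), with a random factor \(A_n\)
not depending on \(x\). Replacing this inequality by an equation defines
\(Y\). The transition law of \(Y\) is never decomposed, and no queueing
theory is required. Besides the strong law of large numbers and the ergodic
theorem, the only outside fact used is that every Polish space is Borel
isomorphic to a Borel subset of \([0,1)\)
\citep[Theorem 15.6]{Kechris1995}.

Several ingredients are borrowed. Sub-sampling, the use of Markov's
inequality, and the form of the dominating process are Kendall's. Splitting
a kernel on a small set is due to \citet{AthreyaNey1978} and
\citet{Nummelin1978}. Representing kernels by quantile functions is
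classical, as are random maps which may be constant on a small set (see for
example \citealp[Section 3.1]{GerencserRasonyi2020}). The stationary version
of \(Y\) is built by the method of \citet{Loynes1962}, and the final
verification is the usual \CFTP argument. What this note adds is the change
of sign in Lemma~\ref{lem:quantile}, which makes these fit together
directly.

\section{A drift condition yields \domCFTP}\label{sec:proof}

The threshold can be chosen before the sampling period, so one round of
sub-sampling is enough. Set
\[
B=\frac{b}{1-\alpha},\qquad h=16(B+2),\qquad C=\{\Lambda\le h\},
\]
and fix a point \(x_*\) with \(\Lambda(x_*)\le\inf\Lambda+2\).

\begin{lemma}\label{lem:subsample}
We have \(\Lambda(x_*)\le B+2\). For all large \(k\), the set \(C\) is small
of order \(1\) for the kernel \(Q=P^k\), and
\begin{equation}\label{eq:strong-drift}
Q\Lambda(x)+2\quad\le\quad\tfrac18\max\{\Lambda(x),h\}
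\qquad\text{for all }x\in\cX.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:drift} and induction, \(P^k\Lambda\le\alpha^k\Lambda+B\).
Letting \(k\to\infty\) gives \(\inf\Lambda\le B\). If \(\alpha^k\le1/16\)
then \(Q\Lambda+2\le(\Lambda+h)/16\), which implies
\eqref{eq:strong-drift}. Finally, \(C\) satisfies \eqref{eq:small} for some
\(m\), and therefore \(P^k(x,\cdot)\ge\beta\,\nu P^{k-m}\) for \(x\in C\)
and \(k\ge m\).
\end{proof}

Fix such a \(k\), and from now on let \(\beta\in(0,1)\) and \(\nu\) be such
that \(Q(x,\cdot)\ge\beta\nu\) for \(x\in C\).

\begin{lemma}\label{lem:quantile}
There is a measurable map \(f:\cX\times(0,1)\to\cX\) such that
\begin{itemize}
\item[(i)] \(f(x,U)\) has law \(Q(x,\cdot)\) when \(U\) is uniform on
\((0,1)\);
\item[(ii)] \(\displaystyle
\Lambda(f(x,u))\le\frac{Q\Lambda(x)+2}{\min\{u,1-u\}}\)
for all \(x\) and \(u\);
\item[(iii)] \(f(\cdot,u)\) is constant on \(C\) whenever \(u\le\beta\).
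\end{itemize}
\end{lemma}

\begin{proof}
Regard \(\cX\) as a Borel subset of \([0,1)\), and give \(x\) the code
\(\phi(x)=\lceil\Lambda(x)\rceil+x\). Then \(\Lambda\le\phi\le\Lambda+2\),
the set of codes \(\phi(\cX)=\bigcup_j\big(j+\{\lceil\Lambda\rceil=j\}\big)\)
is Borel, and \(\phi^{-1}\) simply takes the fractional part.

Put \(\beta_x=\beta\,\Ind{x\in C}\), and split \(Q(x,\cdot)\) into the
nonnegative measures \(\beta_x\nu\) and \(Q(x,\cdot)-\beta_x\nu\). Send the
first to the real line by \(-\phi\) and the second by \(+\phi\). The
resulting probability measure has distribution function and quantile
function
\begin{align*}
G_x(t)&\quad=\quad\beta_x\nu\{-\phi\le t\}
 +\big(Q(x,\cdot)-\beta_x\nu\big)\{\phi\le t\},\\
q(x,u)&\quad=\quad\min\{t:G_x(t)\ge u\}.
\end{align*}
Since \(q(x,u)\le t\) if and only if \(u\le G_x(t)\), the function \(q\) is
jointly measurable and \(q(x,U)\) has distribution function \(G_x\).
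Thus \(|q(x,U)|\) has the law of \(\phi\) under \(Q(x,\cdot)\). Now drop
the sign and decode:
\[
f(x,u)\quad=\quad
\begin{cases}
\phi^{-1}(|q(x,u)|)&\text{if }|q(x,u)|\in\phi(\cX),\\
x_*&\text{otherwise.}
\end{cases}
\]
For each \(x\) the second case occurs only for a null set of \(u\), so (i)
holds.

Because \(q(x,\cdot)\) is nondecreasing, we have \(|q(x,v)|\ge|q(x,u)|\) for
all \(v\le u\) if \(q(x,u)\le0\), and for all \(v\ge u\) if \(q(x,u)>0\).
Therefore
\[
\min\{u,1-u\}\,|q(x,u)|\quad\le\quad\int_0^1|q(x,v)|\,\mathrm{d}v
\quad=\quad Q\phi(x)\quad\le\quad Q\Lambda(x)+2.
\]
As \(\Lambda\le\phi\), this gives (ii) in the first case of the definition
of \(f\). In the second case (ii) follows from
\(\Lambda(x_*)\le\inf\Lambda+2\le Q\Lambda(x)+2\).

Finally, the functions \(G_x\), \(x\in C\), agree on \((-\infty,0]\) and
take the value \(\beta\) at \(0\). So their quantiles agree at every level
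\(u\le\beta\), which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(U_n\), \(n\in\mathbb{Z}\), be independent and uniform on \((0,1)\),
and put
\[
F_n=f(\cdot,U_n),\qquad A_n=\frac{1}{8\min\{U_n,1-U_n\}}.
\]
Realize the sub-sampled chains by \(X^{x,s}_s=x\) and
\(X^{x,s}_{n+1}=F_{n+1}(X^{x,s}_n)\); by (i) they have kernel \(Q\). By (ii)
and \eqref{eq:strong-drift},
\begin{equation}\label{eq:pathwise}
\Lambda(F_{n+1}(x))\quad\le\quad A_{n+1}\max\{\Lambda(x),h\}
\qquad\text{for all }x\in\cX.
\end{equation}

The variable \(1/(4A_n)\) is uniform on \((0,1]\), so \(A_n\ge1/4\) and
\(\Expect{\log A_n}=1-\log4<0\). By the strong law, products of successive
\(A\)'s, taken in either direction of time, tend to zero almost surely.
Hence
\[
Y_n\quad=\quad h\,\sup_{j\ge0}\,A_nA_{n-1}\cdots A_{n-j}
\]
is almost surely finite, and it satisfies
\begin{equation}\label{eq:recursion}
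Y_{n+1}\quad=\quad A_{n+1}\max\{Y_n,h\}.
\end{equation}
Since \(Y_n\) is a fixed function of \((U_n,U_{n-1},\ldots)\), the process
\((Y_n,U_{n+1})\) is stationary and ergodic. The coupling is co-adapted:
\(Y\) and all the \(X^{x,s}\) are Markov chains for the filtration generated
by the \(U_n\). Note also that \(Y_n\ge h/4\ge\Lambda(x_*)\ge1\).

We check Definition~\ref{def:dominating}.
\begin{itemize}
\item[(a)] Compare \eqref{eq:pathwise} with \eqref{eq:recursion}. In
particular \(\Lambda(X^{x_*,s}_n)\le Y_n\) for all \(s\le n\).
\item[(b)] The set in question contains \(X^{x_*,s}_{n+1}\) for all
\(s\le n\), and when \(Y_n\le h\) it lies in \(F_{n+1}(C)\). By (iii) it is
then a single point if \(U_{n+1}\le\beta\). This event is independent of
the past, so we may take \(\varepsilon=\beta\).
\item[(c)] If \(\Prob{Y_0\le h}=0\), then stationarity and
\eqref{eq:recursion} would give \(h<Y_n=A_n\cdots A_1Y_0\to0\) almost
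surely, which is impossible.
\end{itemize}

The event \(\{Y_n\le h,\ U_{n+1}\le\beta\}\) thus has positive probability.
By the ergodic theorem it almost surely occurs for some \(n<0\); let \(T\)
be the latest such time. Coalescence occurs at \(T\), so the algorithm
stops. For every \(t\ge-T\), the chain \(X^{x_*,-t}\) passes through the
coalesced state, so \(X^{x_*,-t}_0\) equals the output \(Z\). (For the same
reason, stopping at any other coalescence time gives the same output.)
Consequently
\[
\dTV\big(\mathcal{L}(Z),Q^t(x_*,\cdot)\big)\quad\le\quad\Prob{T<-t}
\quad\longrightarrow\quad0\qquad\text{as }t\to\infty,
\]
and \(Z\) has law \(\pi\) by \eqref{eq:ergodic}.
\end{proof}

The constants were chosen for brevity, and may lead to a longer sampling
period than Kendall's. His construction needs no sub-sampling if
\(\alpha<e^{-1}\) and a suitable sub-level set has order \(1\), and he gives
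a counter-example for \(\alpha>e^{-1}\). The present method reaches the same
critical value. Take \(\alpha<a<e^{-1}\) and \(h=(b+2)/(a-\alpha)\), so that
\(P\Lambda+2\le a\max\{\Lambda,h\}\) and \(ah\ge B+2\). Suppose that
\(\{\Lambda\le h\}\) has order \(1\); we are free to decrease \(\beta\), so
let \(\beta\le\frac12\). Since \(q(x,u)>0\) for \(u>\beta\), the proof of
(ii) allows the denominator to be replaced by \(w(u)\), equal to \(u\) for
\(u\le\beta\) and to \(1-u\) otherwise. With \(A_n=a/w(U_n)\) we have
\(Y_n\ge ah\ge\Lambda(x_*)\), and \(\Expect{\log A_n}\to1+\log a<0\) as
\(\beta\downarrow0\). For small \(\beta\) the proof therefore works with
\(k=1\).

\section{Backwards simulation}\label{sec:backwards}

Algorithm~\ref{alg:domcftp} calls for \(Y\) in equilibrium and in reversed
time. For this \citet{Kendall2004} refers to the theory of the \(G/M/1\)
queue. With the constants used in the proof of Theorem~\ref{thm:main}, both
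tasks have closed-form solutions.

\begin{lemma}\label{lem:reverse}
Let \(\xi\) be uniform on \((0,1)\). Then \(Y_0\) has the law of
\(h/(4\xi^2)\). Given \(Y_n=z\) and all later values of \(Y\), the value
\(Y_{n-1}\) has the law of
\[
\begin{cases}
h/(4(1-r)^2)&\text{if }r\le1/2,\\
4hr^2&\text{if }r>1/2,
\end{cases}
\qquad\text{where }r=\xi\sqrt{z/h}.
\]
\end{lemma}

\begin{proof}
All densities are on \([h/4,\infty)\). That of \(h/(4\xi^2)\) is
\(g(y)=\frac14\sqrt h\,y^{-3/2}\). By \eqref{eq:recursion}, \(Y\) has
transition density \(p(y,z)=\max\{y,h\}\,\Ind{y\le4z}/(4z^2)\). Thus
\[
g(y)p(y,z)=g(z)\hat p(z,y),\qquad\text{where}\quad
\hat p(z,y)=\frac{\max\{y,h\}}{4y^{3/2}z^{1/2}}\,\Ind{y\le4z},
\]
and
\[
\int_{h/4}^y\hat p(z,v)\,\mathrm{d}v\quad=\quad
\begin{cases}
\sqrt{h/z}\,\big(1-\tfrac12\sqrt{h/y}\big)&\text{if }h/4\le y\le h,\\
\sqrt{y/(4z)}&\text{if }h\le y\le4z.
\end{cases}
\]
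The integral equals \(1\) at \(y=4z\). So \(g\) is invariant and \(\hat p\)
is the corresponding reversed transition density; setting the integral equal
to \(\xi\) gives the stated formula. To see that \(Y_0\) has density \(g\),
let \(Y'\) solve \eqref{eq:recursion} from an independent \(Y'_0\) with this
density. Then \(|Y_n-Y'_n|\le A_n\cdots A_1|Y_0-Y'_0|\to0\) almost surely.
Neither the law of \(Y_n\) nor that of \(Y'_n\) depends on \(n\), so they
coincide.
\end{proof}

The maps \(F_n\) are recovered along the way. Indeed \eqref{eq:recursion}
gives
\[
\min\{U_n,1-U_n\}\quad=\quad\frac{\max\{Y_{n-1},h\}}{8Y_n},
\]
and the indicators \(\Ind{U_n<1/2}\) are independent fair coin tosses,
independent of the whole of \(Y\). Hence \(T\) and \(U_{T+1},\ldots,U_0\)
can be generated in finitely many steps from \(h\) and \(\beta\) alone. The
output is then \(F_0\circ\cdots\circ F_{T+1}(x_*)\).

\section{Conclusion}\label{sec:conclusion}

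The difficulty in Theorem~\ref{thm:main} lies in asking one coupling to
deliver both coalescence and domination. Placing the regenerating mass on
the negative half-line delivers the first. Its only cost to the second is
that Markov's inequality has two tails to control instead of one, and
sub-sampling absorbs the resulting factor of two.

Like the original, this is an existence result: evaluating \(f\) requires
detailed knowledge of \(P^k\). We have not addressed sub-geometric
ergodicity, where the sampling period varies with the dominating process and
the coupling becomes more delicate (see \citealp{ConnorKendall2007}, and the
correction to that paper).

\end{document}
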